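\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{When Equilibria Exist under Ordered Consumer Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study price competition in Wolinsky's model of consumer search, where a consumer pays to learn each provider's price and her value for his plan. A basic question is whether log-concave values guarantee an equilibrium in pure prices. Li (2026) recently proved that they do for identical providers visited in random order.

We address the question for providers who differ, or who are visited in a deliberate order. Log-concavity suffices for any number of providers under a \emph{Balance Condition} on hazard rates, which permits arbitrary differences in quality and marginal cost. The condition is sharp: relaxing it by any constant factor admits a log-concave duopoly with no pure equilibrium. For identical providers, every ranking is the search order of some equilibrium. We also extend Li's theorem to consumers whose search costs have a monotone hazard rate, and we answer Li's question about weaker assumptions: $\rho$-concavity of the density does not guarantee an equilibrium for any $\rho<0$. The proofs treat a best response as monopoly pricing against a residual distribution, following Essaidi, Goldner and Weinberg.
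\end{abstract}

\section{Introduction}\label{sec:intro}

A consumer shopping for insurance seldom sees all of her options at once. She asks one provider for a quote, reads what his plan covers, and decides whether another quote is worth the trouble. She begins with the provider she expects to offer the best deal, and she may come back to him if the others disappoint her. The standard model of such a market is due to Wolinsky~\cite{Wol} and Anderson and Renault~\cite{AR}. Its ordered version~\cite{AVZ,Zhou11,Arm} is widely used to study prominence and rankings.

Prices in this model are usually computed from first-order conditions, and it is hard to show that the result is an equilibrium. A provider serves two groups: consumers who buy on the spot, and consumers who return after looking elsewhere. A price that is locally optimal could lose to a much higher one, which gives up the first group in order to exploit the second. Without search costs, log-concavity rules out such deviations, even for very different providers~\cite{CN,Quint}. With search costs, the corresponding theorem is recent~\cite{Li}, and it concerns identical providers who are visited in random order. This leaves the following problem: \emph{when providers differ, or consumers rank them, does log-concavity still guarantee an equilibrium?}

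\subsection{Model and Results}

There are $n\ge2$ providers. Provider $i$ has marginal cost $c_i$, and a consumer's value $v_i$ for his plan is drawn independently from $F_i$. She learns $v_i$ and his price by paying a search cost $s_i>0$. Her outside option is worth $u_0$, where $u_0=-\infty$ means that purchase is mandatory. The \emph{reservation value} $r_i$ solves $\E[(v_i-r_i)^+]=s_i$, and we assume that it lies above the bottom of the support. We write $h_i$ for the hazard rate of $F_i$. A distribution is \emph{bi-log-concave} if both $F$ and $1-F$ are log-concave. Every distribution with a log-concave density has this property~\cite{BB}.

Search models can have trivial equilibria, in which nobody visits a provider because everybody expects him to be very expensive. A provider who is visited never charges less than $c_i+1/h_i(r_i)$ (Observation~\ref{obs:floor}). We call an equilibrium \emph{optimistic} if every unvisited provider is expected to charge exactly this floor. In such an equilibrium, nobody is shut out by pessimistic beliefs.

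\begin{definition}[Balance Condition]
A market is \emph{balanced} if $h_i(r_i)\,F_j(r_j)\le h_j(r_j)$ for all $i\ne j$.
\end{definition}

The condition does not involve marginal costs or the outside option. It holds in the common specification where $v_i$ is a provider-specific quality plus an i.i.d.\ shock and all search costs are equal, because then all the $h_i(r_i)$ coincide.

\begin{theorem}\label{thm:main}
Every balanced market with bi-log-concave $F_1,\dots,F_n$ has an optimistic equilibrium in pure prices.
\end{theorem}

In contrast to markets without search, log-concavity alone is not enough. In fact, the Balance Condition cannot be relaxed by any factor.

\begin{theorem}\label{thm:tight}
For every $C>1$ there is a duopoly that satisfies $h_i(r_i)F_j(r_j)\le C\,h_j(r_j)$ for $i\neq j$ and has no equilibrium in pure prices. Both densities are smooth, positive and log-concave on $\R$, marginal costs are zero, the search costs are equal, and purchase is mandatory.
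\end{theorem}

Next, suppose that the providers share $F$, $s$ and $c$, and hence $r$ and $h$. The market is \emph{viable} if $r-1/h(r)>u_0+c$, which says that a consumer is willing to visit a provider who charges the floor. A \emph{ranking} partitions the providers into tiers $T_1,\dots,T_k$. Consumers \emph{follow} it if they go through the tiers in order, and through each tier in uniformly random order. One tier is random search, two tiers give the prominence models of~\cite{AVZ,Zhou09}, and $n$ tiers give the ordered model of~\cite{Zhou11}.

\begin{theorem}\label{thm:rank}
In a viable market with identical providers and bi-log-concave $F$, every ranking is followed in some equilibrium in which all providers are visited and tier $t$ charges $p_t$, with $p_1\le\dots\le p_k$. If $h(y)<h(r)$ for all $y<r$, then $p_1<\dots<p_k$.
\end{theorem}

We close with two extensions. In Section~\ref{sec:hetero}, each consumer draws her own search cost, so $r$ is random and may fall below the support of $F$. Such a market is viable if, with positive probability, $r$ is interior to the support and $r-1/h(r)>u_0+c$. Let $X_i^n$ be the $i$th highest of $n$ draws from $F$, independent of $r$.

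\begin{theorem}\label{thm:hetero}
Let providers be identical with bi-log-concave $F$, and let search costs have a density with non-decreasing hazard rate. If the market is viable, it has exactly one symmetric pure equilibrium with trade. Under mandatory purchase, its price is
\[
c+\frac{1}{\E[h(\min\{X_2^n,r\})]}.
\]
\end{theorem}

For $\rho<0$, a density $f$ is \emph{$\rho$-concave} if $f^\rho$ is convex on its support. Log-concavity is the case $\rho=0$, and the requirement becomes stronger as $\rho$ grows. Li~\cite{Li} asks whether there is a cutoff $\hat\rho\le0$ such that $\rho$-concavity guarantees a symmetric equilibrium exactly when $\rho\ge\hat\rho$. Section~\ref{sec:rho} shows that the cutoff is zero.

\begin{theorem}\label{thm:rho}
For every $\rho<0$ and each $u_0\in\{0,-\infty\}$, some viable market with identical providers, a single search cost and a $\rho$-concave density has no symmetric pure equilibrium with trade.
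\end{theorem}

\subsection{Related Work}

Our starting point is the \emph{star operation} of Essaidi, Goldner and Weinberg~\cite{EGW}. In the model of Perloff and Salop~\cite{PS}, which has no search costs, they summarize a provider's rivals by a single distribution $F^*$. They prove that $F^*$ has a monotone hazard rate (MHR) under suitable assumptions, and then read off best responses from Myerson's theory~\cite{Mye}. Their equilibrium markup $1/\E[h(X_2^n)]$ is the limit of the one in Theorem~\ref{thm:hetero} as search costs vanish. Earlier existence theorems without search are due to Caplin and Nalebuff~\cite{CN}, who brought Pr\'ekopa's theorem to the problem, and to Quint~\cite{Quint}, who assumes bi-log-concavity.

The closest work is that of Li~\cite{Li}, who proves that Wolinsky's model with finitely many providers has a unique symmetric pure equilibrium when $F$ is bi-log-concave. Previous results, such as those of~\cite{AR}, restrict the density further. The one-tier case of Theorem~\ref{thm:rank} is therefore Li's. That paper also develops two applications. We have seen only its concluding section, so we cannot compare methods, and we claim no novelty for any special case that those applications cover.

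Armstrong, Vickers and Zhou~\cite{AVZ} and Zhou~\cite{Zhou09,Zhou11} analyze rankings mainly for uniform values. Armstrong~\cite{Arm} explains why rankings confirm themselves more generally: a provider who is visited earlier faces more elastic demand. Lemma~\ref{lem:ties} is a version of this observation. What we add is global optimality of the prices, for all rankings and all bi-log-concave distributions. Anderson, Engers and Savelle~\cite{AES} accommodate asymmetric providers in a model with random search costs, while the search costs in Theorem~\ref{thm:main} are deterministic. Moraga-Gonz\'alez, S\'andor and Wildenbeest~\cite{MSW} give existence and uniqueness conditions for heterogeneous search costs. Their main model has infinitely many providers, so no consumer returns. Finally, Proposition~\ref{prop:demand} adapts the known reformulation of search as a static choice~\cite{KWW,Arm,CDK} to a price that consumers did not expect.

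\subsection{Brief Summary}

Under search, the starred distribution can be irregular even when values are uniform, so the argument of~\cite{EGW} does not apply as it stands. We construct instead an MHR distribution that dominates the starred one and agrees with it at the expected price. A provider who would keep his price against the larger demand also keeps it against the true demand. The main technical step is Proposition~\ref{prop:jumps}, which shows that MHR survives convolution with certain distributions that have atoms.

Our results do not cover providers who sell several plans, as in~\cite{MP}. Also, the number of providers in Theorem~\ref{thm:rho} depends on $\rho$, and we do not determine the cutoff for a fixed $n$.

\section{Notation and Preliminaries}\label{sec:prelim}

Each $F_i$ is continuous, has a finite mean, and is supported on an interval with endpoints $-\infty\le a_i<b_i\le\infty$. We write $S_i=1-F_i$, and $f_i$ for the density. Since $s_i>0$, we have $r_i<b_i$. Except in Section~\ref{sec:hetero}, we assume $r_i>a_i$ and put $\lambda_i=h_i(r_i)$.

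\medskip\noindent\textbf{Search Setting:} Consumers expect prices $\vec p$. Seeing one price does not change their expectations about the others. Provider $i$ has \emph{index} $z_i=r_i-p_i$, and an order of the providers is \emph{consistent} with $\vec p$ if indices are non-increasing along it. By Weitzman's theorem~\cite{Wei}, the following rule is optimal for every consistent order. Visit the next provider if his index exceeds the best net utility found so far, counting $u_0$. Otherwise, stop and take the best option found. Each consumer draws her order from a distribution $\pi$ over consistent orders, independently of her values.

\medskip\noindent\textbf{Equilibrium:} Given $(\vec p,\pi)$, let $D_i(q)$ be the probability that provider $i$ sells when he alone switches to price $q$. The pair is a \emph{pure equilibrium} if $p_i$ maximizes $(q-c_i)D_i(q)$ over $q\in\R$ for every $i$. It is \emph{symmetric} if all prices are equal and $\pi$ is uniform. A provider is \emph{visited} if consumers reach him with positive probability, and there is \emph{trade} if some provider is visited.

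\subsection{Distributional Properties}

The hazard rate of $F$ is $h=f/S$, with $h=0$ on $(-\infty,a]$. The \emph{reversed hazard rate} is $g=f/F$. The following facts are standard~\cite{DKW}.

\begin{observation}\label{obs:blc}
If $F$ is bi-log-concave, then on $(a,b)$ its density is continuous, positive and bounded, $h$ is non-decreasing, and $g$ is non-increasing.
\end{observation}
\begin{proof}
Concavity of $\log F$ makes the left derivative of $F$ at least the right derivative, and concavity of $\log S$ gives the reverse inequality. So both logarithms are differentiable and concave, and their derivatives $g$ and $-h$ are continuous and non-increasing. If $f(y)=0$, then $g$ vanishes to the right of $y$, which contradicts $F(y)<1$. Finally, for any fixed $y$, we have $f\le h(y)$ to the left of $y$ and $f\le g(y)$ to the right.
\end{proof}

\begin{theorem}[Pr\'ekopa~\cite{Pre}]\label{thm:prekopa}
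If $\Phi:\R^d\times\R\to[0,\infty)$ is log-concave and $\int\Phi(x,\Delta)\,dx$ is finite for each $\Delta$, then this integral is log-concave in $\Delta$.
\end{theorem}

\subsection{Virtual Value Preliminaries}

The virtual value of $F$ is $\varphi(y)=y-1/h(y)$. Against an MHR distribution, a price is optimal when its virtual value equals marginal cost~\cite{Mye}. The same holds for a demand curve that an MHR curve touches from above.

\begin{observation}\label{obs:touch}
Let $D\ge0$ be non-increasing and differentiable at $p$. Let $\widetilde D\ge D$ be finite and log-concave, with $\widetilde D(p)=D(p)>0$. Put $\lambda=-D'(p)/D(p)$. Then $p$ maximizes $(q-c)D(q)$ if and only if $(p-c)\lambda=1$.
\end{observation}
\begin{proof}
The equation is the first-order condition, so it is necessary. For sufficiency, note that $\log\widetilde D$ is finite near $p$, and so has a supporting line there. This line touches $\log D$ from above, so its slope is $-\lambda$. Hence for $q>c$,
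\[
(q-c)D(q)\le(p-c)D(p)\,\bigl(1+\lambda(q-p)\bigr)e^{-\lambda(q-p)}\le(p-c)D(p).\qedhere
\]
\end{proof}

\section{Best Responding in the Search Setting}\label{sec:br}

Fix expected prices $\vec p$, a distribution $\pi$ over consistent orders, and a provider $i$. Let $V_i$ be the probability that a consumer visits $i$.

\begin{definition}[Star Operation, after~\cite{EGW}]
If $V_i>0$, define $F_i^*$ by $1-F_i^*(q)=D_i(q)/V_i$.
\end{definition}

Provider $i$ thus acts as a monopolist facing $F_i^*$. We proceed in three steps.
\begin{itemize}
\item Write $D_i$ as a convolution of $S_i$ with a measure $W_i$ that describes the competition.
\item Enlarge $S_i$ by capping its hazard rate at $\lambda_i$. This does not change demand at $p_i$.
\item Use the Balance Condition to prove that the enlarged demand is log-concave.
\end{itemize}

Let $\widehat F_j$ be the CDF of $\min\{v_j,r_j\}$, and let $\ell_i=\max\{u_0,\max_{j\ne i}(a_j-p_j)\}$. We identify a measure with its cumulative function. The next proposition is proved in Appendix~\ref{app:proofs}.

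\begin{proposition}\label{prop:demand}
For any continuous distributions and any reservation values,
\begin{itemize}
\item $V_i=\one\{z_i>u_0\}\cdot\E_\pi\bigl[\prod_{j\text{ before }i}F_j(z_i+p_j)\bigr]$.
\item $D_i(q)=\int S_i(u+q)\,dW_i(u)$, where
\[
W_i(u)=\begin{cases}\one\{u\ge u_0\}\prod_{j\ne i}\widehat F_j(u+p_j)&\text{if }u<z_i,\\ V_i&\text{if }u\ge z_i.\end{cases}
\]
\item If $r_j>a_j$ for all $j$, then $V_i>0$ exactly when $z_i>\ell_i$.
\end{itemize}
\end{proposition}

\begin{observation}\label{obs:floor}
If $F_i$ is bi-log-concave and $i$ is visited in an equilibrium, then $p_i\ge c_i+1/\lambda_i$.
\end{observation}
\begin{proof}
On the support of $W_i$ we have $u+p_i\le r_i$. So $D_i(p_i)>0$, which forces $p_i\ge c_i$. Log-concavity of $S_i$ gives $D_i(p_i+\Delta)\ge D_i(p_i)S_i(r_i+\Delta)/S_i(r_i)$ for $\Delta\ge0$. A small price increase is therefore profitable if $p_i-c_i<1/\lambda_i$.
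\end{proof}

The difficulty is that $W_i$ has atoms at the indices of providers who may be visited after $i$. For example, take identical providers with equal prices, values uniform on $[0,1]$, and mandatory purchase. The atom at $z_i$ makes the density of $F_i^*$ drop discontinuously at $p_i+1-r_i$, where demand is still positive. The virtual value drops with it, so $F^*_i$ is not regular.

Two features of the model help. First, at price $p_i$, demand does not depend on the shape of $S_i$ beyond $r_i$. We may therefore replace that part by an exponential tail:
\[
\widetilde S_i(y)=\begin{cases}S_i(y)&\text{if }y\le r_i,\\ S_i(r_i)e^{-\lambda_i(y-r_i)}&\text{if }y>r_i,\end{cases}
\qquad\quad
\widetilde D_i(q)=\int\widetilde S_i(u+q)\,dW_i(u).
\]
Second, at the point where $\log\widehat F_j$ jumps up, its slope falls to zero for good. The next definition asks that the fall be large enough to pay for the jump.

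\begin{definition}[Compensated Atoms]
Let $W$ be a finite non-zero measure on $\R$, and let $\ell=\inf\{u:W(u)>0\}$. We call $W$ \emph{$\lambda$-compensated} if its restriction to $(\ell,\infty)$ consists of a density $\kappa(u)W(u)$, with $\kappa\ge0$ non-increasing, and finitely many atoms, whose locations $\tau$ and masses $\omega_\tau$ satisfy
\[
\lambda\,\frac{\omega_\tau}{W(\tau)}\le\kappa(\tau-)-\kappa(\tau+).
\]
An atom at $\ell$ may have any size.
\end{definition}

\begin{proposition}\label{prop:jumps}
Let $S>0$ be a log-concave survival function with hazard rate at most $\lambda$, and let $W$ be $\lambda$-compensated. Then $D(q)=\int S(u+q)\,dW(u)$ is log-concave.
\end{proposition}

\begin{proof}
We reduce the claim to a variance inequality of Brascamp--Lieb type~\cite{BL}. We prove that inequality one threshold at a time, a familiar approach in one dimension (see, e.g.,~\cite{MO}).

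The function $-\log S$ is convex, with slopes in $[0,\lambda]$. Convolving it with a narrow smooth kernel preserves both properties and approximates it uniformly. Log-concavity passes to pointwise limits, so we may assume that $h$ is smooth with bounded derivative. The hypotheses are invariant under translating $S$, so it suffices to show that $(\log D)''(0)\le0$.

Write $D=D(0)$, and let $\nu$ be the probability measure $S\,dW/D$. Differentiating twice gives
\[
(\log D)''(0)=\operatorname{Var}_\nu(h)-\E_\nu[h'].
\]
Since $h(u)=h(-\infty)+\int h'(t)\one\{u>t\}\,dt$ and $h'\ge0$,
\[
\operatorname{Var}_\nu(h)=\int_\ell^\infty h'(t)\operatorname{Cov}_\nu\bigl(h,\one_{(t,\infty)}\bigr)\,dt,
\qquad
\E_\nu[h']\ge\int_\ell^\infty h'(t)\,\frac{\kappa(t)S(t)W(t)}{D}\,dt.
\]
It is therefore enough to prove, for each $t>\ell$, that
\begin{equation}\label{eq:cov}
\operatorname{Cov}_\nu\bigl(h,\one_{(t,\infty)}\bigr)\le\kappa(t)S(t)W(t)/D.
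\end{equation}

Let $I_-$ and $I_+$ be the integrals of $S\,dW$ over $(-\infty,t]$ and $(t,\infty)$. Let $J_-$ and $J_+$ be the corresponding integrals of $f\,dW$, where $f=hS$. Then $D=I_-+I_+$, and the covariance equals $(I_-J_+-I_+J_-)/D^2$. Substituting $S(u)=\int_u^\infty f$ and exchanging integrals gives
\[
\int_{-\infty}^t fW\,du=I_--S(t)W(t),\qquad\int_t^\infty fW\,du=I_++S(t)W(t).
\]
To bound $J_-$, we discard the atoms and use that $\kappa$ is non-increasing:
\begin{equation}\label{eq:left}
J_-\ge\int_\ell^t f\kappa W\,du\ge\kappa(t)\bigl(I_--S(t)W(t)\bigr).
\end{equation}
To bound $J_+$, we charge each atom $\tau>t$ to the fall $d_\tau=\kappa(\tau-)-\kappa(\tau+)$:
\[
f(\tau)\omega_\tau\le\lambda S(\tau)\omega_\tau\le d_\tau S(\tau)W(\tau)\le d_\tau\int_\tau^\infty fW\,du.
\]
The first step uses the cap on the hazard rate, the second uses compensation, and the third uses that $W$ is non-decreasing. For $u>t$ we have $\kappa(u)+\sum_{t<\tau<u}d_\tau\le\kappa(t)$, and so
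\begin{equation}\label{eq:right}
J_+\le\int_t^\infty\Bigl(\kappa(u)+\sum_{t<\tau<u}d_\tau\Bigr)fW\,du\le\kappa(t)\bigl(I_++S(t)W(t)\bigr).
\end{equation}
By \eqref{eq:left} and \eqref{eq:right}, $I_-J_+-I_+J_-\le\kappa(t)S(t)W(t)\,D$. This is \eqref{eq:cov}.
\end{proof}

The Balance Condition supplies the required compensation.

\begin{proposition}\label{prop:cap}
In a balanced market with bi-log-concave distributions, suppose that $V_i>0$. Then $\widetilde D_i$ is log-concave, $\widetilde D_i\ge D_i$, and $\widetilde D_i(p_i)=D_i(p_i)$.
\end{proposition}

\begin{proof}
Since $h_i$ is non-decreasing, $\widetilde S_i$ is log-concave, has hazard rate at most $\lambda_i$, and is at least $S_i$. The two demands agree at $p_i$ because $u+p_i\le r_i$ on the support of $W_i$. By Proposition~\ref{prop:jumps}, it remains to check that $W_i$ is $\lambda_i$-compensated.

By Proposition~\ref{prop:demand}, we have $\ell=\ell_i$ and
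\[
\kappa(u)=\one\{u<z_i\}\sum_{j\ne i:\ z_j>u}g_j(u+p_j),
\]
which is non-increasing. Fix $\tau\in(\ell_i,z_i]$, and let $N=\{j\ne i:z_j=\tau\}$. We claim that
\[
W_i(\tau-)\ge W_i(\tau)\prod_{j\in N}F_j(r_j).
\]
For $\tau<z_i$ this holds with equality. For $\tau=z_i$ it follows from $V_i\le\prod_{j:z_j>z_i}F_j(z_i+p_j)$, which holds because these providers precede $i$ in every consistent order. In particular, there is no atom at $\tau$ when $N$ is empty. In general,
\[
\lambda_i\frac{\omega_\tau}{W_i(\tau)}\le\lambda_i\sum_{j\in N}S_j(r_j)\le\sum_{j\in N}\frac{h_j(r_j)S_j(r_j)}{F_j(r_j)}=\sum_{j\in N}g_j(r_j)\le\kappa(\tau-)-\kappa(\tau+).
\]
The first inequality is a union bound, and the second is the Balance Condition.
\end{proof}

Combined with Observation~\ref{obs:touch}, this justifies the usual first-order approach. In a balanced market, a visited provider whose first-order condition holds at his expected price is best responding.

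\section{Constructing Equilibria}\label{sec:eq}

Throughout this section, the market is balanced and its distributions are bi-log-concave. We look for a fixed point of the best responses to the enlarged demands.

Let $\Gamma$ be the set of pairs $(\vec p,\pi)$ such that $\pi$ is supported on orders consistent with $\vec p$. This set is closed. On $\Gamma$, let $\overline W_i$ be $W_i/V_i$ if $V_i>0$, and the unit mass at $z_i$ otherwise. Define
\[
E_i(q)=\int\widetilde S_i(u+q)\,d\overline W_i(u),\qquad\beta_i(\vec p,\pi)=\arg\max_{q>c_i}\,(q-c_i)E_i(q).
\]

\begin{lemma}\label{lem:cont}
The map $\beta$ is well defined and continuous on $\Gamma$. If $\beta(\vec p,\pi)=\vec p$, then $(\vec p,\pi)$ is an optimistic equilibrium.
\end{lemma}
\begin{proof}
The function $E_i$ is positive and log-concave, by Proposition~\ref{prop:cap} if $V_i>0$ and directly otherwise. It tends to $0$, so it decays at least exponentially. Hence $\log(q-c_i)+\log E_i(q)$ is strictly concave and tends to $-\infty$ at both ends of $(c_i,\infty)$. It therefore has a unique maximizer.

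Next, $\overline W_i$ is weakly continuous on $\Gamma$. At a point with $z_i>\ell_i$, the formulas of Proposition~\ref{prop:demand} show that $V_i$ is continuous and positive, and that $W_i(u)$ is continuous in $(\vec p,\pi)$ for each $u\notin\{u_0,z_1,\dots,z_n\}$. At a point with $z_i\le\ell_i$, we use that $\overline W_i$ is always supported in $[\min\{\ell_i,z_i\},z_i]$. Along any sequence converging to that point, this interval shrinks to $\{z_i\}$. So $E_i(q)$ is continuous on $\Gamma$ for every $q$. When concave functions converge pointwise to one with a unique interior maximizer, their maximizers converge. Thus $\beta_i$ is continuous.

Now let $\beta(\vec p,\pi)=\vec p$. If $V_i>0$, then for all $q>c_i$,
\[
(q-c_i)D_i(q)\le(q-c_i)\widetilde D_i(q)\le(p_i-c_i)\widetilde D_i(p_i)=(p_i-c_i)D_i(p_i).
\]
If $V_i=0$, then every price earns zero. In this case $p_i$ maximizes $(q-c_i)\widetilde S_i(z_i+q)$. Since $z_i+p_i=r_i$, the first-order condition gives $p_i=c_i+1/\lambda_i$.
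\end{proof}

Mandatory purchase places no obvious ceiling on prices. The next lemma provides one.

\begin{lemma}\label{lem:bound}
There is $M>\max_ic_i$ such that, on $\Gamma$, if $z_i=\min_jz_j$ and $p_i\ge M$, then $\beta_i<p_i$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $r_j-\delta>a_j$ for all $j$. Let $\kappa_0=\min_jg_j(r_j)$ and
\[
m=(1-e^{-\kappa_0\delta})\min_j\min_{y\in[r_j-\delta,r_j]}f_j(y)>0.
\]
Suppose that $z_i$ is the lowest index. For $u<z_i$ we have $u+p_j<r_j$ for every $j$, so $W_i(z_i-\delta)\le e^{-\kappa_0\delta}W_i(z_i-)$. Thus $\overline W_i$ gives mass at least $1-e^{-\kappa_0\delta}$ to $(z_i-\delta,z_i]$. This is also true if $V_i=0$. It follows that the left derivative of $E_i$ at $p_i$ is at most $-m$. As $E_i\le1$, for $p_i>c_i$ the left derivative of $(q-c_i)E_i(q)$ at $p_i$ is at most $1-(p_i-c_i)m$. Any $M>\max_jc_j+1/m$ makes this negative.
\end{proof}

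\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $Z$ with $r_i+Z\ge M$ for all $i$, and let $\mathcal P=\prod_i[c_i,r_i+Z]$. Let $\Pi$ be the simplex of distributions over orders, and let $\Pi(\vec p)$ be its face supported on consistent orders. The function $\min\{\beta_i,r_i+Z\}$ is continuous on the closed set $\Gamma\cap(\mathcal P\times\Pi)$. By Tietze's theorem, it extends to a continuous map $\hat\beta_i:\mathcal P\times\Pi\to[c_i,r_i+Z]$.

The correspondence $(\vec p,\pi)\mapsto\{\hat\beta(\vec p,\pi)\}\times\Pi(\vec p)$ has a closed graph and non-empty convex values. By Kakutani's theorem, it has a fixed point. That point lies in $\Gamma$, so $p_i=\min\{\beta_i,r_i+Z\}$ for all $i$. If $p_i=r_i+Z$, then $z_i=-Z$ is the lowest index, and Lemma~\ref{lem:bound} gives $\beta_i<p_i$, a contradiction. Hence $\vec p=\beta(\vec p,\pi)$, and Lemma~\ref{lem:cont} applies.
\end{proof}

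We turn to rankings. Identical providers are always balanced. Fix tiers $T_1,\dots,T_k$, and let $\pi$ follow them. This $\pi$ is consistent with every vector of tier prices in
\[
\mathcal C=\{\vec p\in\R^k:\ c\le p_1\le\dots\le p_k\le M\}.
\]
By symmetry, all providers in tier $t$ have the same response $\beta_t(\vec p)$.

\begin{lemma}\label{lem:ties}
If $\vec p\in\mathcal C$ and $p_t=p_{t+1}$, then $\beta_t\le\beta_{t+1}$.
\end{lemma}
\begin{proof}
Take $i\in T_t$ and $j\in T_{t+1}$, with common index $z$. They face the same multiset of rival prices, so $\ell_i=\ell_j$, and $W_i=W_j$ below $z$. If neither is visited, their responses are equal. Otherwise both are visited, and $\omega=V_i-V_j$ is positive, because $j$ is always preceded by $i$ and by all predecessors of $i$. Thus
\begin{equation}\label{eq:tie}
\widetilde D_i(q)=\widetilde D_j(q)+\omega\widetilde S(z+q),\qquad D_i(q)=D_j(q)+\omega S(z+q).
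\end{equation}
For $u\le z$, log-concavity makes $\widetilde S(u+q)/\widetilde S(z+q)$ non-decreasing in $q$. Hence $\widetilde D_i/\widetilde D_j$ is non-increasing. Provider $j$ strictly prefers $\beta_{t+1}$ to every higher price under $\widetilde D_j$, so provider $i$ does too under $\widetilde D_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Compose $\beta$ with the Euclidean projection onto $\mathcal C$. By Brouwer's theorem, this map has a fixed point $\vec p$. The vector $\vec d=\beta(\vec p)-\vec p$ satisfies $\langle\vec d,\vec p\,'-\vec p\rangle\le0$ for all $\vec p\,'\in\mathcal C$. Every constraint of $\mathcal C$ that is tight at $\vec p$ is satisfied by $\beta(\vec p)$. This follows from $\beta_1>c$ and Lemmas~\ref{lem:bound} and~\ref{lem:ties}. So $\vec p+\varepsilon\vec d\in\mathcal C$ for small $\varepsilon>0$, which forces $\vec d=0$. By Lemma~\ref{lem:cont}, we have an optimistic equilibrium.

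Suppose that $i$ is not visited. He charges the floor, so by Observation~\ref{obs:floor} he has the highest index. Then $z_i\ge z_j>a-p_j$ for all $j$, and $z_i=\varphi(r)-c>u_0$ by viability. So $z_i>\ell_i$, and $i$ is visited after all.

Finally, suppose that $p_t=p_{t+1}=p$, and take $i,j$ as in Lemma~\ref{lem:ties}. Each has a rival who charges $p$, so $W_i$ and $W_j$ are carried by $(a-p,r-p]$. Both demands are therefore differentiable at $p$. Subtracting their first-order conditions and using \eqref{eq:tie} gives $p-c=1/h(r)$. Provider $j$'s condition now reads
\[
\int\bigl(h(r)-h(u+p)\bigr)S(u+p)\,dW_j(u)=0.
\]
Since $W_j(z-)>0$, this is impossible if $h(y)<h(r)$ for all $y<r$.
\end{proof}

\section{Extension: Heterogeneous Search Costs}\label{sec:hetero}

Providers are now identical. Each consumer draws one search cost $s>0$ from $G$, independently of her values, and pays it at every visit. Her reservation value solves $\sigma(r)=s$, where $\sigma(y)=\E[(v-y)^+]$. No single cap on the hazard rate suits all consumers, so we need a different way to enlarge demand.

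Fix a common expected price $p$ and put $\theta=u_0+p$. A consumer searches exactly when $r>\theta$. Let $\bar r$ be the top of the support of $r$, so that trade means $\theta<\bar r$. Write $x\wedge y$ and $x\vee y$ for the minimum and maximum, and define
\[
A(x)=\one\{x\ge\theta\}F(x)^{n-1},\qquad B(y)=\E\Bigl[\frac{\one\{\theta<r\le y\}}{S(r)}\Bigr].
\]
Let $X_\theta$ have the law of $X_2^n\vee\theta$ given $X_1^n>\theta$. Independently, let $R_\theta$ have the law of $r$ given $r>\theta$.

\begin{lemma}\label{lem:double}
Let $F$ have a bounded density that is positive and continuous on $(a,b)$. Suppose that $\Pr[r=a]=0$ and $\theta<\bar r$. Then
\begin{equation}\label{eq:double}
D(p+\Delta)=\iint S\bigl((x\wedge y)+\Delta\bigr)\,S(x\vee y)\,dA(x)\,dB(y).
\end{equation}
Moreover, $D$ is differentiable at $p$, and $-D'(p)/D(p)=\hat h(\theta):=\E[h(X_\theta\wedge R_\theta)]<\infty$.
\end{lemma}
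\begin{proof}
Condition on $r>\theta$, and apply Proposition~\ref{prop:demand} in the variable $x=u+p$. The measure $W$ equals $A$ below $r$. Its atom at $r$ has mass
\[
\frac{1-F(r)^n}{nS(r)}-F(r)^{n-1}=\frac1{S(r)}\int_r^\infty S(x)\,dA(x),
\]
by integration by parts. So the demand from these consumers is $S(r)^{-1}\int S((x\wedge r)+\Delta)S(x\vee r)\,dA(x)$. Averaging over $r$ gives \eqref{eq:double}.

The function $S$ is Lipschitz, and it is differentiable at $x\wedge y$ almost everywhere with respect to $dA\,dB$. The difference quotients are bounded by $S(y)\sup f$, which is integrable. Hence
\[
D(p)=\iint S(x)S(y)\,dA\,dB,\qquad-D'(p)=\iint h(x\wedge y)S(x)S(y)\,dA\,dB.
\]
After normalization, $S\,dA$ and $S\,dB$ are the laws of $X_\theta$ and $R_\theta$.
\end{proof}

For the rest of the section, we assume the hypotheses of Theorem~\ref{thm:hetero}. Then $A$ is log-concave. The assumption on search costs gives the same property for $B$.

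\begin{lemma}\label{lem:B}
The function $B$ is finite and log-concave.
\end{lemma}
\begin{proof}
Let $\gamma$ be the hazard rate of $G$, and let $w(y)=\one\{y>\theta\}/S(y)$ for $y<b$. Then $B(y)=(1-G(\sigma(y)))\,\E[w(r)\mid r\le y]$. Since $\sigma'=-S$, the density of $r$ is $G'(\sigma(y))S(y)$. So $B$ is locally absolutely continuous on $(-\infty,b)$, and almost everywhere on $\{B>0\}$,
\[
\frac{B'(y)}{B(y)}=\frac{G'(\sigma(y))}{B(y)}=\frac{\gamma(\sigma(y))}{\E[w(r)\mid r\le y]}.
\]
The last numerator is non-increasing in $y$. The denominator is non-decreasing because $w$ is. Thus $\log B$ is concave below $b$. If $b$ is finite, concavity bounds $B$ near $b$, and $B$ is constant from there on.
\end{proof}

\begin{proposition}\label{prop:hetero}
There is a finite log-concave $\widetilde D\ge D$ with $\widetilde D(p)=D(p)$.
\end{proposition}
\begin{proof}
In \eqref{eq:double}, the whole price change is added to the smaller of $x$ and $y$. We allow part of that argument to be shifted to the larger one. Define
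\[
\Psi(x,y,\Delta)=\sup\{S(x')S(y'):\ y'\ge x\vee y,\ \ x'+y'\ge x+y+\Delta\}
\]
and $\widetilde D(p+\Delta)=\iint\Psi\,dA\,dB$. This integral is finite because $\Psi\le S(y)$.

The pair $((x\wedge y)+\Delta,\,x\vee y)$ is feasible, so $\widetilde D\ge D$. When $\Delta=0$, a feasible pair has $y'=(x\vee y)+t$ and $x'\ge(x\wedge y)-t$ for some $t\ge0$. As $S$ is non-increasing and log-concave, $S(x')S(y')\le S(x)S(y)$. So $\widetilde D(p)=D(p)$.

The constraints are jointly convex in all five variables, and the objective is log-concave. Hence $\Psi$ is log-concave. It is also non-increasing in $x$ and $y$. For $t<\log A(\infty)$, let $Q_A(t)=\inf\{x:A(x)\ge e^t\}$. The epigraph of $Q_A$ is $\{(t,x):\log A(x)\ge t\}$, so $Q_A$ is convex. Also, $Q_A$ maps the measure $e^t\,dt$ to $dA$. By Lemma~\ref{lem:B}, the same holds for $B$. Therefore
\[
\widetilde D(p+\Delta)=\int_{-\infty}^{\log A(\infty)}\!\!\int_{-\infty}^{\log B(\infty)}\Psi\bigl(Q_A(t),Q_B(t'),\Delta\bigr)\,e^{t+t'}\,dt'\,dt.
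\]
Because $\Psi$ is log-concave and non-increasing in its first two arguments, the integrand is log-concave in $(t,t',\Delta)$. Theorem~\ref{thm:prekopa} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hetero}]
By Observation~\ref{obs:touch} and Proposition~\ref{prop:hetero}, a price $p$ with $\theta<\bar r$ is a symmetric equilibrium exactly when $(p-c)\hat h(\theta)=1$. Viability gives $\bar r>a$, so $\hat h(\theta)>0$. Under mandatory purchase, $\theta=-\infty$ for every $p$, and the theorem follows.

For finite $u_0$, we must solve
\begin{equation}\label{eq:theta}
\theta-1/\hat h(\theta)=u_0+c,\qquad\theta<\bar r.
\end{equation}
For $t\ge\theta$, we have $\Pr[X_\theta>t]=\Pr[X_2^n>t]/\Pr[X_1^n>\theta]$. So $X_\theta$, like $R_\theta$, is stochastically non-decreasing in $\theta$, and $\hat h$ is non-decreasing. It is also continuous, because it is the ratio of
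\[
\E\Bigl[\one\{r>\theta\}\Bigl(f(\theta)F(\theta)^{n-1}+\int_\theta^b h(x\wedge r)S(x)\,dF(x)^{n-1}\Bigr)\Bigr]
\quad\text{to}\quad
\Pr[r>\theta]\,\frac{1-F(\theta)^n}{n}.
\]
Here $r$ has no atoms, and $fF^{n-1}$ is bounded and continuous on $(-\infty,b)$.

The left side of \eqref{eq:theta} is thus continuous and strictly increasing, and it tends to $-\infty$ with $\theta$. By viability, some $\theta\in(a,\bar r)$ has $\varphi(\theta)>u_0+c$. Since $\hat h(\theta)\ge h(\theta)$, the left side exceeds $u_0+c$ there. So \eqref{eq:theta} has exactly one solution.
\end{proof}

Some assumption on $G$ is needed. Appendix~\ref{app:examples} gives an example with two search costs and no symmetric equilibrium.

\section{Extension: Beyond Log-Concavity}\label{sec:rho}

With a power-law tail, the candidate price grows in proportion to the best of $n$ values, as it does without search~\cite{Gab}. A constant fraction of consumers then find that all rival plans are poor relative to that price. A provider can win them with a deep discount.

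\begin{proof}[Proof of Theorem~\ref{thm:rho}]
Choose $\alpha>1$ with $|\rho|(\alpha+1)\ge1$, and let $S(y)=y^{-\alpha}$ for $y\ge1$. Then $f^\rho$ is a multiple of $y^{|\rho|(\alpha+1)}$, so $f$ is $\rho$-concave. Let $c=0$, and choose the search cost so that $r=n^{1/\alpha}$. The market is viable, since $\varphi(r)=r(1-1/\alpha)>0$.

Suppose that $p$ is a symmetric equilibrium with trade. Lemma~\ref{lem:double} does not require log-concavity, so $p\,\hat h(\theta)=1$. Here $h(y)=\alpha/y$, and $X_\theta$ stochastically dominates $X_2^n$. Hence
\[
\hat h(\theta)\le\frac\alpha r\Bigl(1+\E\Bigl[\frac r{X_2^n}\Bigr]\Bigr)=\frac\alpha r\Bigl(1+\E\bigl[(nS(X_2^n))^{1/\alpha}\bigr]\Bigr)\le\frac{3\alpha}r.
\]
The last step uses Jensen's inequality and $\E[S(X_2^n)]=2/(n+1)$. So $p\ge2\delta r$, where $\delta=1/(6\alpha)$. Each provider earns at most $p/n$.

Fix a provider $i$, and let $\mathcal E$ be the event that $v_j\le\delta r$ for all $j\ne i$. On $\mathcal E$, the consumer visits $i$ whatever her order. As $n\to\infty$,
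\[
\Pr[\mathcal E]=(1-\delta^{-\alpha}/n)^{n-1}\longrightarrow e^{-\delta^{-\alpha}}>0.
\]
If $u_0=-\infty$, let $i$ charge $p/2$. On $\mathcal E$ we have $v_i-p/2>-p/2\ge v_j-p$, so he earns at least $p\Pr[\mathcal E]/2$. This exceeds $p/n$ for large $n$.

If $u_0=0$, let $i$ charge $1$. On $\mathcal E$ we have $v_i-1>0>v_j-p$ almost surely, so he earns at least $\Pr[\mathcal E]$. Trade requires $p<r$, so $p/n<n^{1/\alpha-1}\to0$. Again the deviation is profitable for large $n$.
\end{proof}

\appendix

\section{Omitted Proofs from Section~\ref{sec:br}}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:demand}]
Fix a consistent order. To reach $i$, the consumer needs $u_0<z_i$, and $v_j-p_j<z_i$ for every predecessor $j$. These conditions also suffice, since every predecessor has index at least $z_i$. Call this event $\mathcal V$. It depends on neither $v_i$ nor $q$, and its probability gives the first bullet.

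For the second bullet, let $x=v_i-q$ and
\[
Y=\max\Bigl\{u_0,\ \max_{j\text{ before }i}(v_j-p_j),\ \max_{j\text{ after }i}\min\{v_j-p_j,z_j\}\Bigr\}.
\]
Suppose that $\mathcal V$ occurs. If $x>Y$, then $i$ beats the outside option and all predecessors. Any successor $j$ whom the consumer visits has $z_j>x$, and hence $v_j-p_j<x$. So she buys from $i$.

If $x<Y$, then either the outside option or a predecessor beats $i$, or some successor $j$ has both $z_j>x$ and $v_j-p_j>x$. In the last case, she either visits $j$ or stops earlier with an option worth at least $z_j$. In every case she does not buy from $i$.

The event $x=Y$ has probability zero. Hence $D_i(q)=\int S_i(u+q)\,dW_i(u)$, where $W_i(u)=\Pr[\mathcal V,\,Y\le u]$ and the probability includes the draw of the order. On $\mathcal V$ we have $Y\le z_i$, so $W_i(u)=V_i$ for $u\ge z_i$. For $u<z_i$, the event $Y\le u$ implies $\mathcal V$. Each successor contributes a factor $\widehat F_j(u+p_j)$ to its probability. Each predecessor contributes $F_j(u+p_j)$, which equals $\widehat F_j(u+p_j)$ because $u<z_j$.

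For the third bullet, a provider $j$ with $z_j\le z_i$ has $z_i+p_j\ge r_j>a_j$. A provider with $z_j>z_i$ precedes $i$ in every consistent order. So $V_i>0$ exactly when $z_i>u_0$ and $z_i+p_j>a_j$ for all $j\ne i$.
\end{proof}

\section{Calculations for Examples}\label{app:examples}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
In our example, provider 1 has the better plan. When provider 2 is expensive, provider 1 prices low enough to deter most further search, and this leads provider 2 to cut his price. When provider 2 is cheap, provider 1 lets more consumers go on, and this leads provider 2 to raise it. We make provider 1's best response jump between the two regimes, and we choose his quality so that neither regime is stable.

\medskip\noindent\emph{The market.} Let $F_2(y)=1/(1+e^{-y})$, so that $h_2=F_2$ and $g_2=S_2$. Take $R$ large, put $\eta=S_2(R)$, and let the common search cost be $s=\E[(v_2-R)^+]$. Thus $r_2=R$. Let $v_1=\mu+\xi$, where
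\[
\Pr[\xi>y]=(1+e^{y/\varepsilon})^{-C\varepsilon}.
\]
We will choose $\varepsilon\in(0,\eta]$ in terms of $R$, and then choose $\mu$. The hazard rate of $\xi$ is $CF_2(y/\varepsilon)$, so its density $f_\xi$ is smooth, positive and strictly log-concave. As $\varepsilon\to0$, $\xi$ converges in distribution to an exponential variable with rate $C$.

Write $r_1=\mu+T$, where $\E[(\xi-T)^+]=s$. As $R\to\infty$, we have $s\to0$ and $\varepsilon\to0$, and therefore $T\to\infty$. For large $R$,
\[
h_1(r_1)F_2(r_2)\le C\,h_2(r_2),\qquad h_2(r_2)F_1(r_1)\le1\le h_1(r_1),
\]
as the theorem requires. Supports are full and purchase is mandatory. So in any equilibrium both providers are visited, both prices are positive, and both first-order conditions hold.

\medskip\noindent\emph{Best responses when $z_1>z_2$.} Put $K=\mu-R+p_2$, and write provider 1's price as $K+x$. By Proposition~\ref{prop:demand}, his profit is $(K+x)Q(x)$, where
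\[
Q(x)=\Pr[\xi+(R-v_2)^+>x].
\]
If $p_1=K+x$, then provider 2's first-order condition is $p_2=P(x)$, where
\[
\frac1{P(x)}=\frac{\int_{-\infty}^Rh_2(y)S_2(y)f_\xi(y-R+x)\,dy}{\int_{-\infty}^RS_2(y)f_\xi(y-R+x)\,dy}.
\]
The right side is a weighted average of $h_2$, which is strictly increasing. Raising $x$ multiplies the weights by a strictly decreasing function of $y$, since $f_\xi$ is strictly log-concave. So $P$ is strictly increasing. Neither $Q$ nor $P$ depends on $\mu$.

\medskip\noindent\emph{A point that is never a best response.} Let $1-L$ be the limit of $Q$ as $\varepsilon\to0$. For $x>0$,
\[
L(x)=\int_{R-x}^RCe^{-C(y-R+x)}S_2(y)\,dy,\qquad L'(x)=CS_2(R-x)-CL(x).
\]
As $x\downarrow0$, we get $L\to0$, $L'\to C\eta$ and $L''\to C\eta(1-\eta)-C^2\eta$. Hence
\[
\Bigl(\frac1{1-L}\Bigr)''(0+)=C\eta\bigl(1-C+(2C-1)\eta\bigr).
\]
Because $C>1$, this is negative for large $R$. So at some $\bar x\in(0,1)$, the graph of $1/(1-L)$ lies strictly above one of its chords. We also have $L(3)\le S_2(R-3)\le e^3\eta<30\eta$, and the limit of $P(\bar x)$ is at most $1/h_2(R-1)<2$. We can therefore fix $\varepsilon\le\eta$ so small that
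\[
1/Q\text{ lies strictly above one of its chords at }\bar x,\qquad Q(3)\ge1-30\eta,\qquad P(\bar x)\le2.
\]

The function $Q$ is continuous, positive and strictly decreasing, and it decays exponentially. So for every $K\in\R$, the profit $(K+x)Q(x)$ attains a positive maximum $U(K)$. At each maximizer, the line $(K+x)/U(K)$ supports $1/Q$ from below. It follows that $\bar x$ is not a maximizer for any $K$.

\medskip\noindent\emph{No equilibrium has $z_1>z_2$.} Let $x$ and $x'$ be maximizers for $K<K'$. Adding the two optimality inequalities gives $(K'-K)(Q(x')-Q(x))\ge0$, so $x'\le x$. Let $K^*$ be the supremum of those $K$ that have a maximizer above $\bar x$.

At $K=1/(30\eta)-3$, the choice $x=3$ earns at least $K+2$, while any $x\le\bar x$ earns at most $K+1$. So $K^*\ge1/(30\eta)-3$. For large $K$, any $x>\bar x$ earns at most $KQ(\bar x)+\sup_xxQ(x)$, which is less than the profit from $\bar x-1$. So $K^*$ is finite. All maximizers lie above $\bar x$ when $K<K^*$, and below $\bar x$ when $K>K^*$.

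Now set $\mu=K^*+R-P(\bar x)$. In an equilibrium with $z_1>z_2$, provider 1's choice $x$ must be a maximizer for
\[
K=K^*+P(x)-P(\bar x).
\]
If $x>\bar x$, then $K>K^*$, which forces $x<\bar x$. If $x<\bar x$, then $K<K^*$, which forces $x>\bar x$. We have already excluded $x=\bar x$.

\medskip\noindent\emph{No equilibrium has $z_1\le z_2$.} Take $R$ so large that $T>1$. In such an equilibrium,
\begin{equation}\label{eq:high}
p_1\ge r_1-R+p_2\ge\mu-R\ge\frac1{30\eta}-5.
\end{equation}
Put $W(y)=W_1(y-p_1)$, so that $W(y)=F_2(y-p_1+p_2)$ for $y<r_1$. For $y\le\mu+1$, the argument of $F_2$ is at most $R+1-T$. There, $W'/W\ge\eta':=S_2(R+1-T)$. Consequently,
\[
\int_{y>\mu}S_1\,dW\ge\Pr[\xi>1]\,\eta'\,W(\mu),\qquad\int_{y\le\mu}S_1\,dW\le W(\mu).
\]
Since $h_1\ge1/2$ above $\mu$, provider 1's first-order condition gives
\[
p_1=\frac{\int S_1\,dW}{\int h_1S_1\,dW}\le2\Bigl(1+\frac1{\eta'\Pr[\xi>1]}\Bigr).
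\]
As $R\to\infty$, we have $\Pr[\xi>1]\to e^{-C}$. Also $\eta'/\eta\to\infty$, because $T\to\infty$ and $S_2(R-t)/S_2(R)\to e^t$ for each fixed $t$. The upper bound is thus $o(1/\eta)$, which contradicts \eqref{eq:high} for large $R$.
\end{proof}

\begin{lemma}
With values uniform on $[0,1]$, mandatory purchase and two search costs, there may be no symmetric pure equilibrium.
\end{lemma}
\begin{proof}
Let $c=0$ and $n>192$. Half of the consumers have $r=1/2$, and the other half have $r=1-1/n$. Here $h(y)=1/(1-y)$. By Lemma~\ref{lem:double} and Jensen's inequality, a symmetric equilibrium price would satisfy
\[
\frac1p\ge\frac12\cdot\frac1{\E[\max\{1-X_2^n,\,1/n\}]}\ge\frac n6.
\]
So each provider would earn at most $6/n^2$. Suppose that one of them raises his price by $1/4$. He still sells to every consumer with $r=1/2$ who visits him first and has value above $3/4$. These consumers have mass $1/(8n)$, so he earns at least $1/(32n)>6/n^2$.
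\end{proof}

\end{document}
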